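\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[An elementary proof of cubic instability]{An elementary proof of cubic permutation instability for the cyclic group of order six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Moravec proved that the cyclic group $C_6$ is not polynomially permutation stable in degree three, and that its universal cubic group is not even very flexibly permutation stable. We give a short, self-contained proof of both statements. It uses a commutation rule obeyed by all cubic maps on $C_6$, one explicit cubic map into a wreath product, and a counting argument on a square grid. Neither the structure of the universal cubic group nor any earlier instability theorem is needed. The proof extends to every finite group whose abelianization has order divisible by six.
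\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
A map between groups is cubic if all of its fourfold finite differences are trivial. The general theory of polynomial maps is due to Leibman \cite{Lei02}. Jamneshan and Thom \cite{JT24} attached to every group $G$ universal groups $\Pol_s(G)$, whose homomorphisms correspond to the unital polynomial maps on $G$ of degree at most $s$. Alekseev and Thom \cite{AT26} found that $\Pol_3(G)$ contains a nonabelian free group already when $G$ has order three.

Moravec \cite{Mor26} calls $G$ \emph{$P_s$-stable} if maps from $G$ to finite symmetric groups that are almost polynomial of degree at most $s$ are always close to polynomial maps with the same degree bound. Finite groups have this property for $s=1$ by Glebsky and Rivera \cite{GR09}, and for $s=2$ by \cite{Mor26}. Our purpose is to give a simpler proof of the main result of the latter paper, which concerns $s=3$. Write $C_m=\Z/m\Z$.

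\begin{theorem}[Moravec]
\label{thm:main}
The group $C_6$ is not $P_3$-stable. Moreover, $\Pol_3(C_6)$ is not very flexibly $P$-stable.
\end{theorem}

The original proof finds a presentation for a finite extension of $\Pol_3(C_6)$ and extracts a direct product of finite index. One factor is studied through a triangle group and a surface of genus three, the other through an affine representation over the Eisenstein integers. Instability is then imported from a theorem of Ioana \cite[Theorem~A]{Ioa20}, whose proof rests on property $(\tau)$ and a rigidity theorem for almost-actions. Finally, a general equivalence transfers the conclusion from $\Pol_3(C_6)$ to $C_6$.

We work with the cubic maps themselves. For a map $f$ from $C_m$ to a group and integers $c,k$, put
\[
\beta_f(c,k)=f(c)f(c+k)^{-1}f(k),
\qquad
B_c(f)=\langle \beta_f(c,k)\mid k\in\Z\rangle .
\]
The proof consists of three observations.
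\begin{enumerate}
\item For every unital cubic map $f$ on $C_6$, the groups $B_2(f)$ and $B_3(f)$ commute.
\item For one explicit cubic map, a finite-index subgroup of the target maps onto $F_4\times\Z$, in such a way that the free group $F_4$ lifts into $B_2$ and the factor $\Z$ lifts into $B_3$.
\item There are four permutations of an $n\times n$ grid that almost commute with a fifth, but cannot be made to commute with it by small changes, even if points are added.
\end{enumerate}
Substituting the permutations of (3) into the map of (2) gives almost-cubic maps, and (1) prevents their correction.

Observation (1) is implicit in \cite[Propositions~6.3 and~6.4]{Mor26}, and the idea of separating the primes $2$ and $3$ is Moravec's. So is Lemma~\ref{lem:criterion} below, which we prove again. The construction in (2) is the main new ingredient. It treats both primes at once, and replaces the surface and the affine representation by the fact that $6$ divides $i(1-i^2)$.

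Observation (3) is the case $F_4\times\Z$ of Ioana's theorem. We keep his design, in which an expander commutes with a permutation having long cycles and one further generator almost commutes with it. Our proof is a direct count, which follows the set where the $k$-th powers of two permutations agree as $k$ increases. The use of expansion to control such agreement sets appears in Kun and Thom \cite[Section~4]{KT19}, who attribute it to Thomas \cite{Tho10}. The only result we quote without proof is the classical description of the commutator subgroup of $C_p*C_p$.

The argument also gives a more general statement.

\begin{corollary}
\label{cor:finite}
If $G$ is finite and $6$ divides $|G^{\rm ab}|$, then $G$ is not $P_3$-stable and $\Pol_3(G)$ is not very flexibly $P$-stable.
\end{corollary}

Section~\ref{s:prelim} fixes the terminology. Observations (1) and (2) are proved in Section~\ref{s:cubic}, and (3) in Section~\ref{s:commuting}. They are combined in Section~\ref{s:proof}.

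\section{Preliminaries}
\label{s:prelim}

\subsection{Cubic maps}
For a map $f:G\to H$ between groups, set $(\partial_gf)(x)=f(gx)f(x)^{-1}$ and $\partial_{a,b,c,k}=\partial_a\partial_b\partial_c\partial_k$. We call $f$ \emph{cubic} if $\partial_{a,b,c,k}f$ is identically $1$ for all $a,b,c,k\in G$, and \emph{unital} if it preserves the identity element. By its definition \cite{JT24}, the group $\Pol_3(G)$ comes with a unital cubic map $\iota:G\to\Pol_3(G)$ such that each unital cubic map on $G$ is $\Phi\circ\iota$ for a unique homomorphism $\Phi$.

\subsection{Wreath products}
We write $C_m$ additively and use $[x,y]=xyx^{-1}y^{-1}$. The wreath product $H\wr C_m$ is $H^{C_m}\rtimes\langle\sigma\rangle$, where the \emph{shift} $\sigma$ has order $m$ and $(\sigma f\sigma^{-1})(i)=f(i+1)$. In this group differences are commutators:
\begin{equation}
\label{eq:difference}
[\sigma^k,f]=\partial_kf\qquad(f\in H^{C_m}).
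\end{equation}

\subsection{Permutation stability}
\label{ss:stability}
Let $X_n\subseteq Y_n$ be finite sets, $u_n\in\Sym(Y_n)$ and $v_n\in\Sym(X_n)$. Write $u_n\approx v_n$ if $u_nx=v_nx$ for all but $o(|X_n|)$ points $x\in X_n$. For $Y_n=X_n$ this says that the normalized Hamming distance tends to zero. The number of exceptional points is subadditive under products and unchanged under inversion. Hence $\approx$ is preserved when we evaluate a fixed group word.

A sequence $\psi_n:\Gamma\to\Sym(X_n)$ is an \emph{almost-homomorphism} if $\psi_n(\gamma\gamma')\approx\psi_n(\gamma)\psi_n(\gamma')$ for all $\gamma,\gamma'\in\Gamma$. The group $\Gamma$ is \emph{very flexibly $P$-stable} if for each such sequence there are finite sets $Y_n\supseteq X_n$ and homomorphisms $\rho_n:\Gamma\to\Sym(Y_n)$ with $\rho_n(\gamma)\approx\psi_n(\gamma)$ for all $\gamma$.

A sequence $f_n:G\to\Sym(X_n)$ is \emph{almost-cubic} if $f_n(1)\approx1$ and $(\partial_{a,b,c,k}f_n)(1)\approx 1$ for all $a,b,c,k\in G$. The group $G$ is \emph{$P_3$-stable} if for each such sequence there are unital cubic maps $\rho_n:G\to\Sym(X_n)$ with $\rho_n(g)\approx f_n(g)$ for all $g$. A fourfold difference is a fixed word in the values of the map, so a unital cubic map followed by an almost-homomorphism is almost-cubic.

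\subsection{Induction}
\label{ss:induction}
We use the usual induced action, as in \cite[Lemma~3.3]{Ioa20}. Let $\Delta\le\Gamma$ have finite index, let $\mathcal T\ni1$ be a left transversal, and let $\psi_n:\Delta\to\Sym(X_n)$ be an almost-homomorphism. Define $\widehat\psi_n:\Gamma\to\Sym(\mathcal T\times X_n)$ by
\[
\widehat\psi_n(\gamma)(\tau,x)=(\tau',\psi_n(\delta)x),
\qquad\text{where }\gamma\tau=\tau'\delta,\ \tau'\in\mathcal T,\ \delta\in\Delta .
\]
If also $\gamma'\tau'=\tau''\delta'$, then $\gamma'\gamma\tau=\tau''\delta'\delta$. As $\mathcal T$ is finite, it follows that $(\widehat\psi_n)$ is an almost-homomorphism. Identify $X_n$ with $\{1\}\times X_n$. For $\delta\in\Delta$, the restriction of $\widehat\psi_n(\delta)$ to $X_n$ is then $\psi_n(\delta)$.

\section{Cubic maps on cyclic groups}
\label{s:cubic}

\noindent
Both algebraic steps come from the following computation.

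\begin{lemma}[cf.\ {\cite[Lemma~6.2]{Mor26}}]
\label{lem:criterion}
Let $r,s$ be group elements with $r^m=s^m=1$. For $k\in C_m$ put $\phi(k)=s^kr^{-k}$ and $s_k=r^ksr^{-k}$. Then
\begin{equation}
\label{eq:beta}
\beta_\phi(c,k)=s^cs_k^{-c},
\end{equation}
and $\phi$ is cubic if and only if all the groups $\langle s_j,s_k\rangle$ are nilpotent of class at most two.
\end{lemma}

\begin{proof}
Cancellation gives $\beta_\phi(c,k)=s^cr^ks^{-c}r^{-k}$, which is \eqref{eq:beta}. Next, $(\partial_k\phi)(i)=s^i\phi(k)s^{-i}$, and $\partial_c$ takes a map $i\mapsto s^iys^{-i}$ to the map $i\mapsto s^i[s^c,y]s^{-i}$. Thus every value of $\partial_{a,b,c,k}\phi$ is conjugate to
\begin{equation}
\label{eq:fourth}
[s^a,[s^b,[s^c,\phi(k)]]]=s^{c+k}\,[s^a,[s^b,s_{-k}^{-c}]]\,s^{-c-k}.
\end{equation}
Here we used $[s^c,r^{-k}]=s^cs_{-k}^{-c}$ and, twice, the rule $[s^p,s^qy]=s^q[s^p,y]s^{-q}$.

If all $\langle s_j,s_k\rangle$ have class at most two, then \eqref{eq:fourth} is trivial. Conversely, if $\phi$ is cubic, then $[s,[s,s_k]]=1$ for all $k$. Conjugation by powers of $r$ shows that $s_j$ commutes with $[s_j,s_k]$ for all $j,k$. Exchanging $j$ and $k$, we see that $s_k$ does too.
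\end{proof}

We first apply this to an arbitrary cubic map, viewed as an element of a wreath product.

\begin{proposition}
\label{prop:commute}
Let $f:C_m\to H$ be unital and cubic. If $m$ divides $cd$, then $B_c(f)$ and $B_d(f)$ commute elementwise.
\end{proposition}

\begin{proof}
In $H\wr C_m$ take $s=\sigma$ and $r=f\sigma f^{-1}$. By \eqref{eq:difference} we have $\phi(k)=\partial_kf$, and the left side of \eqref{eq:fourth} is a fourfold difference of $f$. So $\phi$ is cubic, and all $\langle s_j,s_k\rangle$ have class at most two. Therefore
\[
[s_j^c,s_k^d]=[s_j^{cd},s_k]=1\qquad(j,k\in C_m).
\]
By \eqref{eq:beta}, the groups $B_c(\phi)$ and $B_d(\phi)$ commute. Evaluation at $0$ is a homomorphism $H^{C_m}\to H$ sending $\phi(k)$ to $f(k)$, so it maps these groups onto $B_c(f)$ and $B_d(f)$.
\end{proof}

We next use Lemma~\ref{lem:criterion} in the other direction, to build a cubic map for which the two commuting groups are big enough.

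\begin{proposition}
\label{prop:example}
There are a unital cubic map $\phi:C_6\to\Gamma$, a subgroup $\Delta\le\Gamma$ of finite index, and a homomorphism $\pi:\Delta\to F_4\times\Z$ such that $\pi(B_2(\phi)\cap\Delta)$ contains the factor $F_4$ and $\pi(B_3(\phi)\cap\Delta)$ contains the factor $\Z$.
\end{proposition}

\begin{proof}
Let $a,b$ be the standard generators of $C_3*C_3$, and $a',b'$ those of $C_2*C_2$. Put
\[
Q=(C_3*C_3)\times(C_2*C_2),\qquad g=(a,a'),\qquad h=(b,b').
\]
Then $g^6=h^6=1$, and the two direct factors are $\langle g^2,h^2\rangle$ and $\langle g^3,h^3\rangle$. The commutator subgroup of $C_p*C_p$ has index $p^2$ and is free of rank $(p-1)^2$ \cite[Chapter~I, \S1.3, Proposition~4]{Ser80}. So $[Q,Q]$ has finite index in $Q$, and
\[
[Q,Q]=F_4\times\Z,\qquad F_4\le\langle g^2,h^2\rangle,\qquad \Z\le\langle g^3,h^3\rangle .
\]

Define $D,U\in Q^{C_6}$ by
\[
D(i)=g^i,\qquad U(i)=h^{1-i^2}.
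\]
Each of the primes $2$ and $3$ divides $i$ or $1-i^2$. Thus in each direct factor of $Q$, one of $D(i)$ and $U(i)$ has trivial component. It follows that $D$ and $U$ commute. In $W=Q\wr C_6$ put
\[
x_1=\sigma,\qquad x_2=U\sigma U^{-1},\qquad x_3=D,\qquad x_0=x_4=x_5=1.
\]
Then $x_j^6=1$ for all $j$, and $x_2^cx_1^{-c}$ is the element of $Q^{C_6}$ given by
\begin{equation}
\label{eq:affine}
(x_2^cx_1^{-c})(i)=U(i)U(i+c)^{-1}=h^{2ci+c^2}.
\end{equation}

Any two of the $x_j$ generate a group of class at most two. Indeed, $[\sigma,D]$ is the constant function $g$, which commutes with $\sigma$ and $D$. This settles $\langle x_1,x_3\rangle$, and also its conjugate $U\langle x_1,x_3\rangle U^{-1}=\langle x_2,x_3\rangle$. By \eqref{eq:affine}, $\langle x_1,x_2\rangle=\langle\sigma,L\rangle$ with $L(i)=h^{2i+1}$. Here $[\sigma,L]$ is the constant function $h^2$, which commutes with $\sigma$ and $L$.

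Now let $\Gamma=W\wr C_6$, let $r$ be its shift, and let $s\in W^{C_6}$ be the function $j\mapsto x_j$. Then $s_k(j)=x_{j+k}$, so the condition of Lemma~\ref{lem:criterion} holds coordinatewise, and $\phi(k)=s^kr^{-k}$ is a unital cubic map. By \eqref{eq:beta}, the element $\beta_\phi(c,k)$ belongs to $W^{C_6}$ and has value $x_k^{-c}$ at $0$.

The subgroup $\Gamma_0=\{\gamma\in W^{C_6}\mid\gamma(0)\in Q^{C_6}\}$ has index $36$ in $\Gamma$, and $\pi(\gamma)=\gamma(0)(1)$ defines a homomorphism $\pi:\Gamma_0\to Q$. For $c\in\{2,3\}$, the elements
\[
\beta_\phi(c,3)^{-1}\qquad\text{and}\qquad\beta_\phi(c,2)^{-1}\beta_\phi(c,1)
\]
of $B_c(\phi)$ have values $D^c$ and $x_2^cx_1^{-c}$ at $0$. So they lie in $\Gamma_0$, and $\pi$ sends them to $g^c$ and $h^{2c+c^2}=h^c$. Hence $\pi(B_c(\phi)\cap\Gamma_0)$ contains $\langle g^c,h^c\rangle$, and we may take $\Delta=\pi^{-1}([Q,Q])$.
\end{proof}

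\section{Almost commuting permutations}
\label{s:commuting}

\noindent
We need only a weak form of expansion. It follows from the standard counting argument, which goes back to Pinsker \cite{Pin73}.

\begin{lemma}
\label{lem:expansion}
There is $\eta>0$ such that, for all large $n$, some $\alpha_1,\alpha_2\in\Sym(C_n)$ have the following property: if $S\subseteq C_n$ and $n/10\le|S|\le9n/10$, then $|\alpha_jS\mathbin\triangle S|>\eta n$ for $j=1$ or $j=2$.
\end{lemma}

\begin{proof}
The number $N$ of subsets of $C_n$ of size at most $\eta n$ satisfies $N\le(e/\eta)^{\eta n}\le2^{n/30}$, provided $\eta$ is small enough. Choose $\alpha_1,\alpha_2$ independently and uniformly. A given set of size $k$ violates the conclusion with probability at most $\bigl(N/\binom nk\bigr)^2$. In the stated range, $\binom nk\ge2^{\min(k,n-k)}\ge2^{n/10}$. The expected number of violating sets is therefore at most $nN^22^{-n/10}\le n2^{-n/30}$, which is less than $1$ for large $n$.
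\end{proof}

From now on $n$ runs through the large even integers, and we often omit it from the notation. Define five permutations of $X_n=C_n\times C_n$ by
\begin{align*}
t(v,i)&=(v,i+1),\\
w_j(v,i)&=(\alpha_jv,i)\qquad(j=1,2),\\
w_3(v,i)&=(v,i+v),\\
w_4(v,i)&=\begin{cases}(v+1,i)&\text{if }0\le i<n/2,\\ (v,i)&\text{if }n/2\le i<n.\end{cases}
\end{align*}
Call the sets $C_n\times\{i\}$ \emph{rows}. The permutations $w_1,w_2$ mix each row, and $w_3$ joins every row to every other, as in a replacement product of graphs \cite{RVW02}. The permutation $t$ commutes with $w_1,w_2,w_3$, while $tw_4$ and $w_4t$ differ on just two rows. Hence
\begin{equation}
\label{eq:theta}
\theta_n(w,k)=w(w_1,w_2,w_3,w_4)\,t^k\qquad(w\in F_4,\ k\in\Z)
\end{equation}
defines an almost-homomorphism $\theta_n:F_4\times\Z\to\Sym(X_n)$.

\begin{proposition}
\label{prop:grid}
There are no finite sets $Y_n\supseteq X_n$ and permutations $T,W_1,\dots,W_4\in\Sym(Y_n)$ such that $T\approx t$, $W_j\approx w_j$ and $TW_j=W_jT$ for $j=1,\dots,4$.
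\end{proposition}

\begin{proof}
Suppose otherwise. Let $E\subseteq X_n$ consist of the points at which $T$ differs from $t$ or some $W_j$ differs from $w_j$, so that $|E|=o(n^2)$. For $k\ge0$ put
\[
A_k=\{x\in X_n\mid T^kx=t^kx\}.
\]
If $x\in A_k$ and $t^kx\notin E$, then $x\in A_{k+1}$. Therefore
\begin{equation}
\label{eq:slow}
|A_0|=n^2,\qquad |A_{k+1}|\ge|A_k|-|E|.
\end{equation}
All but at most $2|E|$ points $x\in A_k$ satisfy $x\notin E$ and $t^kx\notin E$, and for these
\begin{equation}
\label{eq:propagate}
T^kw_jx=T^kW_jx=W_jT^kx=W_jt^kx=w_jt^kx .
\end{equation}
For $j\le3$ the right side is $t^kw_jx$, so $w_jx\in A_k$. Thus, for every $k$,
\begin{equation}
\label{eq:invariant}
|w_jA_k\mathbin\triangle A_k|=2\,|w_jA_k\setminus A_k|\le4|E|\qquad(j=1,2,3).
\end{equation}
For $j=4$, equation \eqref{eq:propagate} and $T^kx=t^kx$ show that $w_4$ fixes $x$ if and only if it fixes $t^kx$. When $k=n/2$, no point has this property. Hence $|A_{n/2}|\le2|E|$.

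Let $A$ be the first of the sets $A_0,A_1,\dots$ with at most $n^2/2$ points. It exists for large $n$ by the last estimate, and \eqref{eq:slow} gives $|A|=(1/2+o(1))n^2$. We show that a set of this size cannot satisfy \eqref{eq:invariant}.

Since $w_1$ and $w_2$ preserve each row, Lemma~\ref{lem:expansion} and \eqref{eq:invariant} show that $A$ has density in $[1/10,9/10]$ in at most $8|E|/(\eta n)=o(n)$ rows. Let $R=C_n\times I$ be the union of the rows in which $A$ has density above $1/2$. Then
\[
|A\mathbin\triangle R|\le\bigl(\tfrac1{10}+o(1)\bigr)n^2,
\qquad\text{so}\qquad
\Bigl|\frac{|I|}{n}-\frac12\Bigr|\le\tfrac1{10}+o(1).
\]
For each $i\in I$ there are exactly $n-|I|$ values of $v$ with $i+v\notin I$. Consequently
\begin{align*}
\bigl(\tfrac6{25}-o(1)\bigr)n^2&\le|I|\,(n-|I|)=|w_3R\setminus R|\\
&\le|R\setminus A|+|w_3A\setminus A|+|A\setminus R|
\le\bigl(\tfrac1{10}+o(1)\bigr)n^2,
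\end{align*}
a contradiction.
\end{proof}

\section{Cubic permutation instability}
\label{s:proof}

\noindent
It remains to substitute the permutations of Section~\ref{s:commuting} into the cubic map of Section~\ref{s:cubic}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\phi,\Gamma,\Delta,\pi$ from Proposition~\ref{prop:example} and $\theta_n$ from \eqref{eq:theta}. Induce $\psi_n=\theta_n\circ\pi$ from $\Delta$ to $\Gamma$ as in Subsection~\ref{ss:induction}, and put $\Omega_n=\mathcal T\times X_n$. The maps
\[
f_n=\widehat\psi_n\circ\phi:C_6\longrightarrow\Sym(\Omega_n)
\]
form an almost-cubic sequence. Suppose that there are finite sets $Y_n\supseteq\Omega_n$ and unital cubic maps $\rho_n:C_6\to\Sym(Y_n)$ with $\rho_n(i)\approx f_n(i)$ for all $i$.

Choose $\gamma_1,\dots,\gamma_4\in B_2(\phi)\cap\Delta$ and $\gamma_0\in B_3(\phi)\cap\Delta$ that $\pi$ maps to the standard generators of $F_4$ and of $\Z$, respectively. On $X_n\subseteq\Omega_n$, the permutations $\widehat\psi_n(\gamma_0),\dots,\widehat\psi_n(\gamma_4)$ restrict to $t,w_1,\dots,w_4$. Express $\gamma_0$ as a word in the $\beta_\phi(3,k)$, and $\gamma_1,\dots,\gamma_4$ as words in the $\beta_\phi(2,k)$. Replacing $\phi$ by $\rho_n$ in these words gives
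\[
T\in B_3(\rho_n),\qquad W_1,\dots,W_4\in B_2(\rho_n).
\]
The words do not depend on $n$, so $T\approx\widehat\psi_n(\gamma_0)$ and $W_j\approx\widehat\psi_n(\gamma_j)$ by Subsection~\ref{ss:stability}. As $|\Omega_n|/|X_n|$ is constant, we get $T\approx t$ and $W_j\approx w_j$. But $T$ commutes with every $W_j$ by Proposition~\ref{prop:commute}, which contradicts Proposition~\ref{prop:grid}.

So no such $\rho_n$ exist. The case $Y_n=\Omega_n$ shows that $C_6$ is not $P_3$-stable. For the second assertion, write $\phi=\Phi\circ\iota$ with $\Phi:\Pol_3(C_6)\to\Gamma$ a homomorphism. If homomorphisms $\Pol_3(C_6)\to\Sym(Y_n)$ approximated the almost-homomorphism $\widehat\psi_n\circ\Phi$, their composites with $\iota$ would be maps $\rho_n$ of the kind just excluded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Choose an epimorphism $q:G\to C_6$ and an element $z$ that $q$ maps to the generator $1$. Its order $m$ is divisible by $6$. Let $d$ be the odd part of $m$, and let $c=2^\ell$ with $\ell$ odd and so large that $m$ divides $cd$. Then $c\equiv2$ and $d\equiv3\pmod6$.

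The sequence $f_n\circ q$ is almost-cubic. Suppose that unital cubic maps $\rho_n:G\to\Sym(Y_n)$ approximate it, where $Y_n\supseteq\Omega_n$. The maps $\rho_n'(i)=\rho_n(z^i)$ on $C_m$ are unital and cubic, with
\[
\beta_{\rho_n'}(c,k)\approx\beta_{f_n}(2,k),\qquad
\beta_{\rho_n'}(d,k)\approx\beta_{f_n}(3,k).
\]
By Proposition~\ref{prop:commute}, $B_c(\rho_n')$ and $B_d(\rho_n')$ commute. The five words of the preceding proof thus contradict Proposition~\ref{prop:grid} again. Both assertions follow as before, with $\phi\circ q$ in place of $\phi$.
\end{proof}

\end{document}
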